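\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\p}{\mathbf{p}}
\allowdisplaybreaks

\begin{document}

\title{A minimum degree threshold of optimal order for fractional clique decompositions in partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $K_r$-divisible $r$-partite graph with parts of size $n$ has a fractional $K_r$-decomposition whenever its partite minimum degree is at least $(1-\frac{1}{5(r+1)})n$. The best previous bound had a denominator quadratic in $r$, and a linear denominator is best possible. For large $r$ we replace $5(r+1)$ by $(2+o(1))r$, which is within a factor $1.66$ of the best known construction. By known reductions, the same bounds hold for the integral threshold and for the non-partite thresholds, where they improve Montgomery's bound of $1-\frac{1}{100r}$.
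\end{abstract}

\section{Introduction}

A graph has a \emph{$K_r$-decomposition} if it is an edge-disjoint union of $r$-cliques. It has a \emph{fractional $K_r$-decomposition} if its $r$-cliques can be given non-negative weights so that the cliques through any edge have total weight one. Extremal design theory asks which minimum degree forces such decompositions. Consider graphs whose degrees are multiples of $r-1$ and whose number of edges is a multiple of $\binom r2$. Let $\delta_{K_r}$ be the infimum of all $\delta$ such that every sufficiently large $n$-vertex graph of this kind with minimum degree at least $\delta n$ has a $K_r$-decomposition. Define $\delta^*_{K_r}$ in the same way for fractional decompositions.

Glock, K\"uhn, Lo, Montgomery, and Osthus \cite{GKLMO} proved that $\delta_{K_r}\le\max\{\delta^*_{K_r},1-\frac1{r+1}\}$, so the problem is essentially a fractional one. Delcourt and Postle \cite{DP} settled it for triangles in their proof of Nash-Williams' conjecture. For larger cliques, the known bounds are
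\begin{equation}\label{eq:known}
1-\frac{2\sqrt2-2+o(1)}{r}\le\delta^*_{K_r}\le1-\frac1{100r}.
\end{equation}
The upper bound is due to Montgomery \cite{M19}. The lower bound, in which $r\to\infty$, is due to Delcourt, Henderson, Lesgourgues, and Postle \cite{DHLP}, and it refuted the conjectured value $1-\frac1{r+1}$.

This paper concerns the partite version of the problem, which arises when one tries to complete $r-2$ mutually orthogonal partial Latin squares. Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$. It is \emph{balanced} if the parts have the same size. For $v\notin V_j$ write $\deg_j(v)=|N(v)\cap V_j|$. The smallest of these numbers is the \emph{partite minimum degree} $\hat\delta(G)$. An $r$-clique through $v$ uses one edge from $v$ to each other part. Hence a fractional $K_r$-decomposition can exist only if, for every vertex $v$, the number $\deg_j(v)$ does not depend on $j$. In that case $G$ is called \emph{$K_r$-divisible}.

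Let $\hat\delta_{K_r}$ be the infimum of all $\delta$ such that, for large $n$, every $K_r$-divisible $r$-partite graph $G$ with parts of size $n$ and $\hat\delta(G)\ge\delta n$ has a $K_r$-decomposition. Let $\hat\delta^*_{K_r}$ be its fractional counterpart. Barber, K\"uhn, Lo, Osthus, and Taylor \cite[Corollary 1.6]{BKLOT} showed that $\hat\delta_{K_r}=\hat\delta^*_{K_r}$. Montgomery \cite{M17} observed, by taking the tensor product of a graph with $K_r$, that
\begin{equation}\label{eq:tensor}
\delta^*_{K_r}\le\hat\delta^*_{K_r}.
\end{equation}

In contrast to \eqref{eq:known}, the order of magnitude of $1-\hat\delta^*_{K_r}$ has remained open. Montgomery \cite{M17} proved that $\hat\delta^*_{K_r}\le1-\frac1{10^6r^3}$. Longbrake, Simkin, Yepremyan, and Zheng \cite{LSYZ} recently improved this to $1-\frac1{30r^2}$, and remarked that $30$ can be lowered to $18$. We show that the correct order is $1/r$.

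\begin{theorem}\label{thm:main}
Let $r\ge3$ and $n\ge1$. If $G$ is a $K_r$-divisible $r$-partite graph with parts of size $n$ and
\[
\hat\delta(G)\ge\left(1-\frac1{5(r+1)}\right)n,
\]
then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

For large cliques we obtain a better constant.

\begin{theorem}\label{thm:large}
There is an $r_0$ such that the following holds for all $r\ge r_0$ and $n\ge1$. If $G$ is a $K_r$-divisible $r$-partite graph with parts of size $n$ and
\[
\hat\delta(G)\ge\left(1-\frac1{2r+r^{3/4}}\right)n,
\]
then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

Theorem~\ref{thm:main} improves on \cite{LSYZ} for every $r$, although for triangles the bound $\hat\delta^*_{K_3}<0.769$ of Allsop, Bowtell, Lesgourgues, and Petrova \cite{ABLP} is stronger. Since $\hat\delta_{K_r}=\hat\delta^*_{K_r}$, we also obtain integral decompositions.

\begin{corollary}
Suppose that $r\ge3$ and $0<\ve<\frac1{5(r+1)}$, or that $r\ge r_0$ and $0<\ve<\frac1{2r+r^{3/4}}$. If $n$ is large in terms of $r$ and $\ve$, then every $K_r$-divisible $r$-partite graph $G$ with parts of size $n$ and $\hat\delta(G)\ge(1-\ve)n$ has a $K_r$-decomposition.
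\end{corollary}

For such $r,\ve,n$, it follows that $r-2$ mutually orthogonal partial Latin squares of order $n$ with a common set of filled cells can be completed, provided that each square uses each row, column and symbol at most $\ve n$ times.

Our theorems also improve the upper bound in \eqref{eq:known}. Combining them with \eqref{eq:known}, \eqref{eq:tensor} and the two reductions quoted above gives the following.

\begin{corollary}
Let $\theta_r$ be any of $\delta_{K_r},\delta^*_{K_r},\hat\delta_{K_r},\hat\delta^*_{K_r}$. Then $\theta_r\le1-\frac1{5(r+1)}$ for all $r\ge3$, and as $r\to\infty$,
\[
\frac12-o(1)\le r(1-\theta_r)\le2\sqrt2-2+o(1).
\]
\end{corollary}

We do not determine the leading constant: the gap between $1/2$ and $2\sqrt2-2\approx0.828$ remains open.

\subsection{Organization}

Section~\ref{sec:sketch} explains the ideas of the proof. Section~\ref{sec:setup} restates the problem in terms of probability measures. Section~\ref{sec:three} solves it for three parts, and Section~\ref{sec:cond} uses this solution to remove the parts one at a time. The two theorems are deduced in Section~\ref{sec:proof}. Sections~\ref{sec:sign} and~\ref{sec:iterate} are needed only for Theorem~\ref{thm:large}.

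\section{Proof sketch}\label{sec:sketch}

Suppose that $\hat\delta(G)\ge(1-\ve)n$. The proofs in \cite{M17,LSYZ} start from the constant weighting of the cliques and correct it by local gadgets. They work in a range where most transversals of $G$ are cliques. A random transversal may span $\ve\binom r2$ non-edges on average, so this range ends when $\ve$ is of order $r^{-2}$. Our proof avoids counting $r$-cliques altogether.

After normalization, a fractional $K_r$-decomposition is a random vector $(X_1,\dots,X_r)$ in which each pair $X_iX_j$ is a uniformly random edge between $V_i$ and $V_j$. Divisibility says that these prescribed pair laws agree on single coordinates. We plan to reveal $X_1$, then $X_2$, and so on, remembering only the \emph{pair} laws of the unrevealed coordinates. To reveal $X_1$, we need a law of $(X_1,X_i,X_j)$ with the prescribed pair marginals for each pair $i,j$. These laws can be chosen separately. However we choose them, the conditional laws of the pairs $(X_i,X_j)$ given $X_1$ agree on single coordinates, because the law of $X_i$ given $X_1$ is prescribed. Thus we never handle more than three parts at once.

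We measure the distance of the pair laws from independence by a \emph{defect}, which is initially about $\ve$. Using Brouwer's fixed point theorem, we find laws on triples for which conditioning raises the defect from $\ve$ to only $\ve+\Oc(\ve^2)$. More precisely, the reciprocal of the defect drops by at most $5$ in each step. This gives Theorem~\ref{thm:main}.

For Theorem~\ref{thm:large} we look at the increase more closely. One term $\ve^2$ comes from pairs of vertices with common non-neighbors in the revealed part. A second comes from renormalizing after the non-neighbors of the revealed vertex are deleted. The remaining terms are caused by irregular degrees. We cancel one of them by revealing a random sign together with the vertex, and the rest have mean zero. Outside a rare event, the reciprocal of the defect then drops by $2+o(1)$ per step on average. Discarding the rare event leaves a small error on each edge, which we remove by a separation argument.

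Several ingredients have precedents. Rescaling a table to prescribed marginals is classical \cite{Sinkhorn,Csiszar}, and Tran \cite{Tran} recently applied matrix scaling to fractional decompositions of random hypergraphs. Conditioning on one coordinate at a time is standard in the rounding of convex hierarchies \cite{BRS} and in localization schemes \cite{CE}. Montgomery \cite{M19} also passes from an approximate fractional decomposition to an exact one, by a different method. We borrow the word ``realizable'' from the analogous problem for point processes \cite{KLS}.

\section{Setup}\label{sec:setup}

All vertex sets and index sets are finite. Whenever matrices $M_{ij}$ are indexed by ordered pairs, we require that $M_{ji}(y,x)=M_{ij}(x,y)$. Constants implicit in $\Oc(\cdot)$ are absolute.

\begin{definition}
A \emph{system} $\p$ on an index set $I$ consists of a probability measure $\pi_i$ on a set $V_i$ for each $i\in I$, and a probability measure $p_{ij}$ on $V_i\times V_j$ with marginals $\pi_i$ and $\pi_j$ for all distinct $i,j\in I$. A probability measure $\mu$ on $\prod_{i\in I}V_i$ \emph{realizes} $\p$ if its pair marginals satisfy $\mu_{ij}=p_{ij}$ for all $i\ne j$. If such a $\mu$ exists, $\p$ is \emph{realizable}.
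\end{definition}

Systems on two indices are realizable, and so are convex combinations of realizable systems. For a variable $x$ ranging over $V_i$, the symbol $\E_x$ denotes the average with respect to $\pi_i$. Averages with respect to another measure $\nu$ are written $\E_{x\sim\nu}$.

Two non-negative matrices are \emph{equivalent}, written $M\simeq M'$, if $M(x,y)=s(x)\sigma(y)M'(x,y)$ for some positive functions $s$ and $\sigma$. In the next definition, and whenever we use it, the points of $V_i$ with $\pi_i$-measure zero are deleted first.

\begin{definition}
A \emph{template} for $\p$ is a family of matrices $A_{ij}\colon V_i\times V_j\to[0,1]$ with $A_{ij}\simeq p_{ij}$. Its \emph{defect at $j$} is
\[
\max_{i\ne j}\ \max_{x\in V_i}\ \E_y\left[1-A_{ij}(x,y)\right],
\]
and its \emph{defect} is the maximum of this quantity over $j\in I$.
\end{definition}

\subsection{From graphs to systems}

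Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$ of size $n$. We extend functions on $E(G)$ by zero to non-edges. Call $w\colon E(G)\to\mathbb R$ \emph{divisible} if, for every $i$ and $x\in V_i$, the sum $\sum_{y\in V_j}w(xy)$ is the same for all $j\ne i$. We denote this sum by $\deg_w(x)$. The total weight between $V_i$ and $V_j$ is then $\sum_{x\in V_i}\deg_w(x)$, which does not depend on $j$. By symmetry it does not depend on $i$ either, and we denote it by $Z_w$.

\begin{lemma}\label{lem:graph}
Let $m>1$, and let $w\colon E(G)\to(0,1]$ be divisible with $\deg_w(x)\ge(1-1/m)n$ for every vertex $x$. Then $p_{ij}(x,y)=w(xy)/Z_w$ defines a system with a template of defect at most $1/(m-1)$.
\end{lemma}

\begin{proof}
The marginal of $p_{ij}$ on $V_j$ is $\pi_j(y)=\deg_w(y)/Z_w$, which is independent of $i$ and is at most $1/((1-1/m)n)$. Take $A_{ij}(x,y)=w(xy)$. Since $\sum_{y\in V_j}(1-A_{ij}(x,y))\le n/m$, the defect is at most $1/(m-1)$.
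\end{proof}

\subsection{Bounding scaling factors}

We need the standard uniqueness property of matrix scaling.

\begin{fact}\label{fact:unique}
Two equivalent probability measures $p,p'$ on $V_i\times V_j$ with the same marginals are equal.
\end{fact}

\begin{proof}
On the common support, $\log(p/p')=\log s(x)+\log\sigma(y)$. As the marginals agree, we have $\sum(p-p')\log(p/p')=0$. Every term is non-negative, and a term vanishes only where $p=p'$.
\end{proof}

When the defect is small, the scaling factors cannot be much larger than one.

\begin{lemma}\label{lem:scaling}
Let $\p$ have a template $(A_{ij})$ of defect at most $\ve<1/2$, and let $j\ne k$. Write
\[
p_{jk}(y,z)=\pi_j(y)\pi_k(z)s(y)\sigma(z)A_{jk}(y,z),
\]
with $s,\sigma$ positive and $\E_z\sigma(z)=1$. Put $d(y)=\E_z[1-A_{jk}(y,z)]$. Then for all $y\in V_j$ and $z\in V_k$,
\[
s(y)\sigma(z)\le\frac1{1-2\ve},\qquad\sigma(z)\le\frac1{1-2\ve},\qquad\frac1{s(y)}\ge1-\frac{d(y)}{1-2\ve}.
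\]
\end{lemma}

\begin{proof}
Write $A=A_{jk}$. The conditions on the marginals read
\[
\frac1{s(y)}=\E_{z'}[\sigma(z')A(y,z')],\qquad\frac1{\sigma(z)}=\E_{y'}[s(y')A(y',z)].
\]
Multiplying them and using $\pi_j(y')\pi_k(z')s(y')\sigma(z')\ge p_{jk}(y',z')$, we get
\[
\frac1{s(y)\sigma(z)}\ge\E_{(y',z')\sim p_{jk}}[A(y,z')A(y',z)]\ge\E_{z'}A(y,z')+\E_{y'}A(y',z)-1\ge1-2\ve.
\]
This is the first bound. The formula for $1/s(y)$ shows that $s(y)\ge1$, which gives the second. The third follows from the second, since $1/s(y)=1-\E_{z'}[\sigma(z')(1-A(y,z'))]$.
\end{proof}

\section{Phase 1: Realizing three parts}\label{sec:three}

In this section we realize a system on three indices by a product of vertex weights and edge weights. The point is that the edge weights differ from the template by only $\Oc(\ve^2)$ on average in every row and column, where $\ve$ is the defect.

\begin{lemma}\label{lem:three}
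Let $m\ge19$, and let $\p$ be a system on $\{1,2,3\}$ with a template $(A_{ij})$ of defect at most $1/m$. Then $\p$ is realized by a measure
\begin{equation}\label{eq:product}
\mu(x,y,z)\propto\nu_1(x)\nu_2(y)\nu_3(z)B_{12}(x,y)B_{13}(x,z)B_{23}(y,z),
\end{equation}
where the $\nu_i$ are probability measures and the following hold whenever $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}[(i)]
\item $\max(\nu_i/\pi_i)\le R\min(\nu_i/\pi_i)$, where $R=\frac{m-7}{m-9}$. In particular, $R^{-1}\pi_i\le\nu_i\le R\pi_i$.
\item $0\le B_{ij}\le A_{ij}$, and $\E_y[A_{ij}(x,y)-B_{ij}(x,y)]\le\frac3{m(m-3)}$ for every $x\in V_i$.
\item The matrix $q_{ij}(x,y)=\E_{z\sim\nu_k}[B_{ik}(x,z)B_{jk}(y,z)]$ satisfies $q_{ij}\ge1-\frac2{m-6}$, and $B_{ij}$ is equivalent to the entrywise quotient $A_{ij}/q_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of all tuples $(\nu,B)$ satisfying (i) and (ii). It is compact and convex, and it contains $(\pi,A)$. We define a continuous map $(\nu,B)\mapsto(\nu',B')$ from $\mathcal D$ to itself.

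Put $\beta=\frac1{m-3}$ and $\gamma=\frac1{m-6}$, so that $R=\frac{1-\gamma}{1-3\gamma}$. For $(\nu,B)\in\mathcal D$ and $x\in V_i$, we claim that
\begin{equation}\label{eq:defects}
\E_y[1-B_{ij}(x,y)]\le\beta\qquad\text{and}\qquad\E_{y\sim\nu_j}[1-B_{ij}(x,y)]\le\gamma.
\end{equation}
The first bound follows from (ii), as $\frac1m+\frac3{m(m-3)}=\beta$. Together with (i), it gives
\[
\frac{\E_{y\sim\nu_j}[1-B_{ij}(x,y)]}{\E_{y\sim\nu_j}B_{ij}(x,y)}\le\frac{R\beta}{1-\beta}=\frac{m-7}{(m-9)(m-4)}\le\frac1{m-7}=\frac\gamma{1-\gamma},
\]
where we used $m\ge13$. This proves the second bound.

\medskip\noindent\emph{The vertex weights.} For $x\in V_i$ let
\[
T_i(x)=\E_{y\sim\nu_j}\E_{z\sim\nu_k}[B_{ij}(x,y)B_{ik}(x,z)B_{jk}(y,z)].
\]
Put $e=\E_{y\sim\nu_j}\E_{z\sim\nu_k}B_{jk}(y,z)$. By \eqref{eq:defects}, we have $e\ge1-\gamma$ and $e-2\gamma\le T_i(x)\le e$. Hence $T_i$ is positive and $\max T_i\le R\min T_i$. Let $\nu_i'$ be the probability measure proportional to $\pi_i/T_i$. It satisfies (i).

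\medskip\noindent\emph{The edge weights.} For $x\in V_i$ and $y\in V_j$ let
\begin{equation}\label{eq:abJ}
\begin{gathered}
a(x)=\E_{z\sim\nu_k}[1-B_{ik}(x,z)],\qquad b(y)=\E_{z\sim\nu_k}[1-B_{jk}(y,z)],\\
J(x,y)=\E_{z\sim\nu_k}[(1-B_{ik}(x,z))(1-B_{jk}(y,z))].
\end{gathered}
\end{equation}
By \eqref{eq:defects}, we have $a,b\in[0,\gamma]$ and $\E_yJ(x,y)\le\beta\gamma$. Moreover,
\[
q_{ij}=1-a-b+J\ge1-2\gamma.
\]
Set $u(x)=\sqrt{1-2a(x)}$ and $v(y)=\sqrt{1-2b(y)}$, and define
\[
B'_{ij}(x,y)=A_{ij}(x,y)\frac{u(x)v(y)}{q_{ij}(x,y)}.
\]
This definition is symmetric in $i$ and $j$. Since $u+v\ge2\sqrt{1-2\gamma}$, we have
\[
0\le q_{ij}-uv=\frac{(u-v)^2}2+J=\frac{2(a-b)^2}{(u+v)^2}+J\le\frac{\gamma^2}{2(1-2\gamma)}+J.
\]
Thus $0\le B'_{ij}\le A_{ij}$, and
\[
\E_y[A_{ij}-B'_{ij}]\le\frac{\gamma^2}{2(1-2\gamma)^2}+\frac{\beta\gamma}{1-2\gamma}
=\frac1{m(m-3)}\left(\frac{m(m-3)}{2(m-8)^2}+\frac m{m-8}\right).
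\]
The last bracket is decreasing in $m$, and at $m=19$ it equals $361/121<3$. So $B'$ satisfies (ii).

\medskip\noindent\emph{The fixed point.} All denominators above are bounded away from zero on $\mathcal D$, so the map is continuous. By Brouwer's theorem it has a fixed point $(\nu,B)$. This point satisfies (iii) because $B=B'$. Let $\mu$ be the probability measure in \eqref{eq:product}. Its marginal on $V_i$ is proportional to $\nu_iT_i$, and so equals $\pi_i$ because $\nu=\nu'$. Its marginal on $V_i\times V_j$ is proportional to $\nu_i(x)\nu_j(y)B_{ij}(x,y)q_{ij}(x,y)$, so $\mu_{ij}\simeq A_{ij}\simeq p_{ij}$. Fact~\ref{fact:unique} now gives $\mu_{ij}=p_{ij}$.
\end{proof}

\section{Phase 2: Conditioning on a part}\label{sec:cond}

\subsection{The definition of links}\label{sec:links}

Let $\p$ be a system on $I$, where $|I|\ge3$, with a template of defect at most $1/m$ for some $m\ge19$. Fix $k\in I$. For each unordered pair $\{i,j\}\subseteq I\setminus\{k\}$, apply Lemma~\ref{lem:three} to the restriction of $\p$ to $\{i,j,k\}$, and call the resulting measure $\mu_{ijk}$.

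\begin{definition}
The \emph{link} of $z\in V_k$ is the system $\p^z$ on $I\setminus\{k\}$ given by
\[
\pi_i^z(x)=\frac{p_{ik}(x,z)}{\pi_k(z)},\qquad p_{ij}^z(x,y)=\frac{\mu_{ijk}(x,y,z)}{\pi_k(z)}.
\]
\end{definition}

This is a system because $\mu_{ijk}$ has marginals $p_{ik}$ and $p_{jk}$. We also regard $\p^z$ as a system on $I$ whose $k$th coordinate is \emph{fixed} at $z$, that is, $p^z_{ik}(x,z')=\pi_i^z(x)\mathbf 1\{z'=z\}$. Adding a fixed coordinate does not affect realizability. With this convention,
\begin{equation}\label{eq:mixture}
\p=\E_z\,\p^z.
\end{equation}

For each pair $\{i,j\}$, let $B_{ij}$ be the matrix appearing in the formula \eqref{eq:product} for $\mu_{ijk}$. Once $z$ is fixed, each other factor in that formula depends on at most one of $x$ and $y$. These factors are positive when $\pi_i^z(x)>0$ and $\pi_j^z(y)>0$. This proves the following.

\begin{fact}\label{fact:template}
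For every $z\in V_k$, the matrices $B_{ij}$, restricted to the supports of $\pi_i^z$ and $\pi_j^z$, form a template for the system $\p^z$ on $I\setminus\{k\}$.
\end{fact}

This already gives a bound that is linear in $r$.

\begin{proposition}\label{prop:linear}
Every system on $r\ge2$ indices with a template of defect at most $1/(5r+4)$ is realizable.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=2$ being trivial. Let $r\ge3$ and $m=5r+4\ge19$, and form the links as above. Lemma~\ref{lem:scaling} gives $\pi_j^z\le\frac m{m-2}\pi_j$. By Lemma~\ref{lem:three}(ii),
\[
\E_{y\sim\pi_j^z}[1-B_{ij}(x,y)]\le\frac m{m-2}\cdot\frac1{m-3}\le\frac1{m-5}=\frac1{5(r-1)+4}.
\]
By Fact~\ref{fact:template} and induction, every link is realizable. By \eqref{eq:mixture}, so is $\p$.
\end{proof}

\subsection{Conditioning with a random sign}\label{sec:sign}

We now reduce the expected increase of the defect to $2\ve^2+\Oc(\ve^3)$. In the notation of \eqref{eq:abJ}, we have $q_{ij}=(1-a)(1-b)+(J-ab)$. The square roots in the proof of Lemma~\ref{lem:three} were needed because $J-ab$ can be negative and of order $\ve^2$. The random sign below makes $J-ab$ non-negative up to a third-order error.

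\begin{lemma}\label{lem:sign}
There is an absolute constant $C\ge1$ such that the following holds for $0<\ve\le1/C$. Let $\p$ be a system on $I$, where $|I|\ge3$, and let $k\in I$. Suppose that $\p$ has a template of defect at most $\ve$ whose defect at each $j\ne k$ is at most $\alpha_j$. Then there is a finite probability space $\Omega$ and, for each $\omega\in\Omega$, a point $z(\omega)\in V_k$, a system $\p^\omega$ on $I\setminus\{k\}$, and numbers $\zeta_j(\omega)$ for $j\ne k$, with these properties.
\begin{enumerate}[(a)]
\item $\p=\E_\omega\,\p^\omega$, where the $k$th coordinate of $\p^\omega$ is fixed at $z(\omega)$.
\item $\pi_j^\omega\le(1+C\ve)\pi_j$ and $p_{ij}^\omega\le(1+C\ve)p_{ij}$ for all distinct $i,j\ne k$.
\item $\E_\omega\zeta_j(\omega)=0$ and $|\zeta_j(\omega)|\le C\ve^2$.
\item $\p^\omega$ has a template whose defect at each $j\ne k$ is at most $\alpha_j+2\ve^2+C\ve^3+\zeta_j(\omega)$.
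\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $\ve$ is smaller than a suitable absolute constant. Let $(A_{ij})$ be the given template. For $i\ne k$, $x\in V_i$ and $z\in V_k$, put
\[
h_i(x,z)=1-A_{ik}(x,z),\qquad d_i(x)=\E_zh_i(x,z),\qquad c_i(z)=\sum_{x\in V_i}\frac{p_{ik}(x,z)}{\pi_k(z)}d_i(x).
\]
Both $d_i$ and $c_i$ take values in $[0,\ve]$.

\medskip\noindent\emph{Adding the sign.} Let $\Omega=V_k\times\{-1,1\}$. Give $\omega=(z,\xi)$ probability $\tilde\pi(\omega)=\pi_k(z)/2$, and put $z(\omega)=z$. Define
\[
\tilde p_{ik}(x,\omega)=\tfrac12\,p_{ik}(x,z)\bigl(1+\xi d_i(x)-\xi c_i(z)\bigr).
\]
Summing over $\xi$ gives $p_{ik}(x,z)$, and summing over $x$ gives $\tilde\pi(\omega)$. So replacing $V_k,\pi_k,p_{ik}$ by $\Omega,\tilde\pi,\tilde p_{ik}$ turns $\p$ into another system $\tilde\p$. Define $f_i(x,\omega)$ by
\[
1-f_i(x,\omega)=(1-2\ve)\,\frac{1+\xi d_i(x)-\xi c_i(z)}{1-\xi c_i(z)}.
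\]
Then
\begin{equation}\label{eq:f}
f_i(x,\omega)=2\ve-\xi d_i(x)+\Oc(\ve^2),
\end{equation}
and in particular $0\le f_i\le4\ve$. The matrix $\tilde A_{ik}(x,\omega)=A_{ik}(x,z)(1-f_i(x,\omega))$ is equivalent to $\tilde p_{ik}$. These matrices, together with the $A_{ij}$ for $i,j\ne k$, form a template for $\tilde\p$ of defect at most $5\ve$.

Let $\p^\omega$ be the link of $\omega$ in $\tilde\p$, formed as in Section~\ref{sec:links} with $m=1/(5\ve)$. Property (a) follows from \eqref{eq:mixture} by summing over $\xi$.

\medskip\noindent\emph{The new template.} Fix distinct $i,j\ne k$, and let $x\in V_i$ and $y\in V_j$. Let $\nu_k$, $B_{ij},B_{ik},B_{jk}$ and $q=q_{ij}$ come from the application of Lemma~\ref{lem:three} to this triple of $\tilde\p$. Then $\nu_k=(1+\Oc(\ve))\tilde\pi$ and $q\ge1-\Oc(\ve)$. By \eqref{eq:product},
\[
p_{ij}^\omega(x,y)=p_{ij}(x,y)\,\frac{\nu_k(\omega)B_{ik}(x,\omega)B_{jk}(y,\omega)}{\tilde\pi(\omega)\,q(x,y)}\le(1+\Oc(\ve))\,p_{ij}(x,y).
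\]
Summing over $x$ gives the same bound for $\pi_j^\omega$, so (b) holds.

Write $H_i=1-B_{ik}$ and $\tilde H_i=1-\tilde A_{ik}=h_i(1-f_i)+f_i$, and likewise for $j$. Below, functions with index $i$ are evaluated at $x$, and those with index $j$ at $y$. All row and column averages of $H_i$ and $\tilde H_i$ are $\Oc(\ve)$. By Lemma~\ref{lem:three}(ii), the matrix $H_i-\tilde H_i$ is non-negative and its row and column averages are $\Oc(\ve^2)$. As in \eqref{eq:abJ}, let $a$, $b$ and $J$ be the $\nu_k$-averages of $H_i$, $H_j$ and $H_iH_j$. By \eqref{eq:f},
\[
a(x)=d_i(x)+2\ve+\Oc(\ve^2),\qquad b(y)=d_j(y)+2\ve+\Oc(\ve^2).
\]

We compare $J$ with $\tilde J(x,y)=\E_\omega[\tilde H_i\tilde H_j]$. Let $S(x,y)=\E_\omega[h_ih_j(1-f_i)(1-f_j)]$. Then $S\ge0$, and $\E_yS(x,y)\le\E_z[h_i\,\E_yh_j]\le\ve^2$. Since $\xi$ is a uniform sign independent of $z$, \eqref{eq:f} gives
\begin{align*}
\tilde J&=S+\E_\omega[h_i(1-f_i)f_j]+\E_\omega[f_ih_j(1-f_j)]+\E_\omega[f_if_j]\\
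&=S+2\ve d_i+2\ve d_j+(4\ve^2+d_id_j)+\Oc(\ve^3)\\
&=S+ab+\Oc(\ve^3).
\end{align*}
As $J\ge(1-\Oc(\ve))\tilde J$ and $ab=\Oc(\ve^2)$, there is an absolute constant $C_0>0$ with
\begin{equation}\label{eq:lower}
J(x,y)-a(x)b(y)\ge-C_0\ve^3\qquad\text{for all }x,y.
\end{equation}
For an upper bound, write
\[
H_iH_j=\tilde H_i\tilde H_j+(H_i-\tilde H_i)H_j+\tilde H_i(H_j-\tilde H_j).
\]
Averaging first over $y$ and then over $\omega$, each of the last two terms contributes $\Oc(\ve^3)$. Hence $\E_yJ\le(1+\Oc(\ve))(\E_y\tilde J+\Oc(\ve^3))$. Since $\E_y\tilde J=\Oc(\ve^2)$, it follows that
\begin{equation}\label{eq:upper}
\E_y[J(x,y)-a(x)b(y)]\le\ve^2+\Oc(\ve^3)\qquad\text{for all }x.
\end{equation}

Now define
\[
A'_{ij}(x,y)=A_{ij}(x,y)\,\frac{(1-2C_0\ve^3)(1-a(x))(1-b(y))}{q(x,y)}.
\]
The denominator of this fraction minus its numerator is $J-ab+2C_0\ve^3(1-a)(1-b)$. This is non-negative by \eqref{eq:lower}, and its average over $y$ is at most $\ve^2+\Oc(\ve^3)$ by \eqref{eq:upper}. Since $q\ge1-\Oc(\ve)$, we obtain $0\le A'_{ij}\le A_{ij}$ and
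\begin{equation}\label{eq:newdefect}
\E_y[1-A'_{ij}(x,y)]\le\min\{\alpha_j,\ve\}+\ve^2+\Oc(\ve^3).
\end{equation}
The construction and the estimates are symmetric in $i$ and $j$. By Lemma~\ref{lem:three}(iii), $A'_{ij}\simeq B_{ij}$. So by Fact~\ref{fact:template}, the restrictions of the matrices $A'_{ij}$ form a template for every $\p^\omega$.

\medskip\noindent\emph{The new vertex measures.} It remains to replace $\pi_j$ by $\pi_j^\omega$ in \eqref{eq:newdefect}. Let $s,\sigma$ be given by Lemma~\ref{lem:scaling} for $p_{jk}$ and $A_{jk}$. Then $s(y)\le1+d_j(y)+\Oc(\ve^2)$, and so
\[
\frac{\pi_j^\omega(y)}{\pi_j(y)}\le s(y)\sigma(z)\bigl(1+\xi d_j(y)-\xi c_j(z)\bigr)\le\sigma(z)\bigl(1+(1+\xi)d_j(y)-\xi c_j(z)+C_1\ve^2\bigr)
\]
for an absolute constant $C_1$. As $1+\xi\ge0$, the right-hand side is at most
\[
D_j(\omega)\coloneqq\sigma(z)\bigl(1+(1+\xi)\ve-\xi c_j(z)+C_1\ve^2\bigr),
\]
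which depends on neither $y$ nor $i$. We have $D_j\ge1$ because $\pi_j^\omega$ and $\pi_j$ are probability measures, and $D_j\le1+\Oc(\ve)$ by Lemma~\ref{lem:scaling}. Also $\E_\omega D_j=1+\ve+C_1\ve^2$, since $\E_z\sigma(z)=1$. Thus $\zeta_j=\ve(D_j-\E_\omega D_j)$ satisfies (c). Finally, by \eqref{eq:newdefect},
\begin{align*}
\E_{y\sim\pi_j^\omega}[1-A'_{ij}(x,y)]&\le D_j(\omega)\,\E_y[1-A'_{ij}(x,y)]\\
&\le\alpha_j+\ve^2+(D_j(\omega)-1)\ve+\Oc(\ve^3)\\
&=\alpha_j+2\ve^2+\zeta_j(\omega)+\Oc(\ve^3),
\end{align*}
which proves (d).
\end{proof}

\subsection{Bounding the accumulated error}\label{sec:iterate}

We apply Lemma~\ref{lem:sign} repeatedly and give up if the errors $\zeta_j$ accumulate. We need this to be unlikely even after conditioning on the values of any two coordinates, so that every edge loses only a small part of its weight.

\begin{proposition}\label{prop:approx}
Let $r$ be sufficiently large, and let $\p$ be a system on $[r]$ with a template of defect at most $1/(2r+\frac34r^{3/4})$. Then there is a non-negative measure $\mu$ on $V_1\times\dots\times V_r$ with
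\[
(1-r^{-3})\,p_{ij}\le\mu_{ij}\le p_{ij}\qquad\text{for all }i\ne j.
\]
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma~\ref{lem:sign}. Put $\eta=r^{-1/3}$ and
\[
\ve_t=\frac1{2r+\frac12r^{3/4}-(2+3\eta)t}\qquad\text{for }0\le t\le r.
\]
Since $\eta r=o(r^{3/4})$, we have $0<\ve_t\le4r^{-3/4}$, and the given template has defect at most $(1-\eta)\ve_0$. Moreover $\ve_{t+1}-\ve_t\ge(2+3\eta)\ve_t^2$. As $\ve_t=o(\eta)$, this gives
\begin{equation}\label{eq:schedule}
2\ve_t^2+C\ve_t^3\le(1-\eta)(\ve_{t+1}-\ve_t)\qquad\text{and}\qquad\sum_{s<t}\ve_s^2\le\frac{\ve_t}2.
\end{equation}

\medskip\noindent\emph{The process.} For $0\le t\le r-2$ we define random systems $\p^{(t)}$ on $[r]$ and random numbers $M_\ell(t)$ for $\ell\in[r]$, starting from $\p^{(0)}=\p$ and $M_\ell(0)=0$. As long as the process has not failed before time $t$, it has the following property.
\begin{quote}
The coordinates $1,\dots,t$ of $\p^{(t)}$ are fixed. The restriction of $\p^{(t)}$ to $\{t+1,\dots,r\}$ has a template whose defect at each $\ell>t$ is at most $(1-\eta)\ve_t+M_\ell(t)$.
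\end{quote}
Let $t\le r-3$. If $M_\ell(t)>\eta\ve_t$ for some $\ell>t$, the process \emph{fails} at time $t$, and all its variables stay constant from then on. Otherwise the template has defect at most $\ve_t$. In that case apply Lemma~\ref{lem:sign} to the restriction, with $k=t+1$, $\ve=\ve_t$ and $\alpha_\ell=(1-\eta)\ve_t+M_\ell(t)$, and sample $\omega\in\Omega$. Let $\p^{(t+1)}$ be $\p^\omega$ with coordinate $t+1$ fixed at $z(\omega)$ and the earlier coordinates fixed as before. Put $M_\ell(t+1)=M_\ell(t)+\zeta_\ell(\omega)$, where $\zeta_\ell=0$ for $\ell\le t+1$. The property is preserved by Lemma~\ref{lem:sign}(d) and \eqref{eq:schedule}.

Let $F$ be the event that the process fails. Outside $F$, all but two coordinates of $\p^{(r-2)}$ are fixed, so $\p^{(r-2)}$ is realizable. Let $\mu$ be the expectation of the random measure that is a realization of $\p^{(r-2)}$ outside $F$ and is zero on $F$. By Lemma~\ref{lem:sign}(a), each entry $p^{(t)}_{ij}(x,y)$ is a martingale in $t$. Therefore
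\begin{equation}\label{eq:loss}
\mu_{ij}(x,y)=p_{ij}(x,y)-\E\bigl[p_{ij}^{(r-2)}(x,y)\mathbf 1_F\bigr].
\end{equation}
This proves the upper bound.

\medskip\noindent\emph{The loss on one pair.} Fix $i,j,x,y$ with $p_{ij}(x,y)>0$, and put $Y_t=p^{(t)}_{ij}(x,y)/p_{ij}(x,y)$. Let $\Q$ be the probability measure with density $Y_{r-2}$ with respect to the law of the process. By \eqref{eq:loss}, it suffices to show that $\Q(F)\le r^{-3}$.

Given a history up to time $s$ with $Y_s>0$, the law of the next step under $\Q$ has density $Y_{s+1}/Y_s$ with respect to its original law. Suppose that $s+1\notin\{i,j\}$. Then this density is at most $1+C\ve_s$. Indeed, it equals one if the process has failed or if both coordinates $i,j$ are already fixed, and otherwise Lemma~\ref{lem:sign}(b) applies. A density bounded by $1+C\ve_s$ is within $2C\ve_s$ of $1$ in $L^1$. So by Lemma~\ref{lem:sign}(c), the conditional $\Q$-expectation of $M_\ell(s+1)-M_\ell(s)$ is at most $2C^2\ve_s^3$. In the at most two steps with $s+1\in\{i,j\}$, it is at most $C\ve_s^2$. By \eqref{eq:schedule}, the sum of these conditional expectations over $s<t$ is at most
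\[
(C^2+2C)\ve_t^2\le\eta\ve_t/2.
\]
Subtracting this sum from $M_\ell(t)$ leaves a $\Q$-martingale with increments bounded by $2C\ve_s^2$. Since $\sum_{s<t}(2C\ve_s^2)^2\le2C^2\ve_t^3$, the Azuma--Hoeffding inequality gives
\[
\Q\bigl(M_\ell(t)>\eta\ve_t\bigr)\le\exp\left(-\frac{(\eta\ve_t/2)^2}{4C^2\ve_t^3}\right)\le\exp\left(-\frac{r^{1/12}}{64C^2}\right).
\]
A union bound over the at most $r^2$ pairs $(\ell,t)$ shows that $\Q(F)\le r^{-3}$ for large $r$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:large}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $G$ is $K_r$-divisible, the constant weighting $w=\mathbf 1$ of $E(G)$ is divisible. Lemma~\ref{lem:graph} with $m=5r+5$ gives a system with a template of defect at most $1/(5r+4)$. By Proposition~\ref{prop:linear}, some measure $\mu$ realizes it. The pair marginals of $Z_w\mu$ equal one on edges and zero on non-edges. Hence $Z_w\mu$ is supported on the $r$-cliques of $G$, and it is a fractional $K_r$-decomposition.
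\end{proof}

For Theorem~\ref{thm:large} we must remove the error in Proposition~\ref{prop:approx}. This is possible because the proposition applies to every divisible weighting near $\mathbf 1$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $U\subseteq\mathbb R^{E(G)}$ be the subspace of divisible weightings, equipped with the supremum norm. Let $\mathcal C\subseteq U$ be the convex cone generated by the indicator vectors of the edge sets of $r$-cliques. It is finitely generated, and hence closed. We know that $\mathbf 1\in U$, and we must show that $\mathbf 1\in\mathcal C$.

We claim that every $w\in U$ with $\|w-\mathbf 1\|\le r^{-2}$ is at distance less than $r^{-2}$ from $\mathcal C$. The weighting $w/(1+r^{-2})$ takes values in $[1-2r^{-2},1]$. Its degrees are therefore at least $(1-1/m)n$, where
\[
\frac1m=\frac1{2r+r^{3/4}}+\frac2{r^2},\qquad\text{so that}\qquad m=2r+r^{3/4}-\Oc(1).
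\]
By Lemma~\ref{lem:graph}, for large $r$ the system $p_{ij}=w/Z_w$ satisfies the hypothesis of Proposition~\ref{prop:approx}. The resulting measure $\mu$ is supported on $r$-cliques, since $\mu_{ij}\le p_{ij}$. So the pair marginals of $Z_w\mu$ form a vector $w'\in\mathcal C$ with $(1-r^{-3})w\le w'\le w$. Thus $\|w-w'\|\le2r^{-3}<r^{-2}$, as claimed.

Suppose that $\mathbf 1\notin\mathcal C$. Then there is a linear functional $\phi$ on $U$ of norm one with $\phi\ge0$ on $\mathcal C$ and $\phi(\mathbf 1)<0$. Choose $u\in U$ with $\|u\|=\phi(u)=1$, and put $w=\mathbf 1-r^{-2}u$. For every $w'\in\mathcal C$,
\[
\|w'-w\|\ge\phi(w')-\phi(w)\ge r^{-2}-\phi(\mathbf 1)>r^{-2},
\]
contrary to the claim. Hence $\mathbf 1\in\mathcal C$, and $G$ has a fractional $K_r$-decomposition.
\end{proof}

\end{document}
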